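# Closed-form approximations of every order to Blasius' similarity solution with rigorous error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed-form approximations of every order, with rigorous error bounds, to the solution of $f'''+ff''=0$, $f(0)=f'(0)=0$, $f'(\infty)=1$. The $N$-th approximation is one sum of $2N$ incomplete gamma functions, valid on all of $[0,\infty)$. Its coefficients come from a rational recurrence, with no fitting or matching. For $N\ge32$ the uniform errors in $f'$ and $f''$ are at most $\exp(-3.24N^{2/5})$, and a similar bound holds for $f$. On the finite interval treated by Costin and Tanveer the error is $O(13^{-N})$. We also prove that the exponential series at infinity converges geometrically all the way to the wall, for every convex profile and any suction, injection or wall velocity. The proofs rest on positivity; in particular, $f''$ is a completely monotone function of $x^3$.

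## 1. Introduction and main results

Few nonlinear boundary value problems can be solved in closed form. For the others, a useful substitute is an explicit approximation with a proof of its accuracy. One way to obtain this is to fit a function to a numerical solution, bound its residual, and control the correction by a contraction argument. The fit and its verification must then be repeated whenever more accuracy is wanted.

Another way is open when the solution is a superposition of simple functions against a positive measure with known moments. Gauss quadrature then gives approximations of all orders, with errors of known sign. This device goes back to Chebyshev and Markov [9]; for its use with Laplace transforms see [7]. We show here that the Blasius solution has such a structure.

The Blasius solution [1] is defined by
$$f'''+ff''=0\quad\text{on }[0,\infty),\tag{1}$$
$$f(0)=f'(0)=0,\qquad f'(\infty)=1.\tag{2}$$
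Weyl [14] proved existence and uniqueness by an iteration that gives convergent upper and lower bounds as nested quadratures. By Töpfer's scaling [10], $f(x)=a^{-1/2}F(a^{-1/2}x)$, where
$$F'''+FF''=0,\qquad F(0)=F'(0)=0,\qquad F''(0)=1\tag{3}$$
and $a=F'(\infty)$. Thus the wall stress is $f''(0)=a^{-3/2}$. The behavior of $F$ at infinity is governed by the constants
$$a=\int_0^\infty F''dx,\qquad b=-\int_0^\infty xF''dx,\qquad d=\frac12\int_0^\infty x^2F''dx.\tag{4}$$
In particular $F(x)-ax\to b$.

The closest earlier result is due to Costin and Tanveer [4]. On $[0,\frac52]$ they approximate $F$ by a fitted polynomial of degree 16, with errors in $F,F',F''$ at most $4\times10^{-6}$, $4.5\times10^{-6}$, $3.5\times10^{-6}$. For $x>\frac52$ they use two terms of an exponential series, which is known to converge for large $x$. With $t=\frac a2(x+b/a)^2$, the errors there are at most
$$1.69\times10^{-5}t^{-2}e^{-3t},\qquad 9.20\times10^{-5}t^{-3/2}e^{-3t},\qquad 5.02\times10^{-4}t^{-1}e^{-3t}.\tag{5}$$
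Matching the two pieces locates $a$, $b$ and the amplitude $c$ of the series:
$$\left|a-\tfrac{3221}{1946}\right|\le5\times10^{-5},\qquad \left|b+\tfrac{2763}{1765}\right|\le10^{-4},\qquad \left|c-\tfrac{377}{1613}\right|\le10^{-4}.\tag{6}$$
It also gives $f''(0)$ to within $2.2\times10^{-5}$.

Costin, Kim and Tanveer [5] and Kim [8] extended this result, with similar accuracy, to $|F(0)|\le\frac3{50}$, $F'(0)=0$. It is noted in [5] that higher-order fits would in principle give more accuracy. Varin wrote $f''(0)$ as a convergent series of rationals [11], studied the expansion at infinity [12], and computed $f''(0)$ to 100 places with guaranteed accuracy [13]. Boyd [2] found numerically that an Euler transform of the Taylor series converges on the whole positive axis. We know of no earlier sequence of closed-form approximations to the profile with proved, explicit error bounds tending to zero uniformly on $[0,\infty)$.

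### 1.1. Approximate representations of the solution

Define rational numbers by
$$m_0=1,\qquad m_{k+1}=\sum_{j=0}^k\binom kj\frac{m_j\,m_{k-j}}{3(3j+1)(3j+2)},\tag{7}$$
so that $m_1=\frac16$, $m_2=\frac{11}{360}$, $m_3=\frac{25}{4032}$. Let $\pi_N(\lambda)=\sum_i\pi_{N,i}\lambda^i$ be the monic polynomial of degree $N$ with $\sum_i\pi_{N,i}m_{i+k}=0$ for $0\le k<N$. For example,
$$\pi_1=\lambda-\tfrac16,\qquad \pi_2=\lambda^2-\tfrac{67}{168}\lambda+\tfrac{181}{5040}.$$
Let $\lambda_1,\dots,\lambda_N$ be its zeros, and determine $\omega_1,\dots,\omega_N$ from $\sum_j\omega_j\lambda_j^k=m_k$, $0\le k<N$. With $\gamma(s,x)=\int_0^xu^{s-1}e^{-u}du$, put
$$F_N(x)=\frac13\sum_{j=1}^N\omega_j\Big[x\lambda_j^{-1/3}\gamma\big(\tfrac13,\lambda_jx^3\big)-\lambda_j^{-2/3}\gamma\big(\tfrac23,\lambda_jx^3\big)\Big].\tag{8}$$
Then $F_N(0)=F_N'(0)=0$ and $F_N''=\sum_j\omega_je^{-\lambda_jx^3}$. Replacing $F$ by $F_N$ in (4) gives
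$$a_N=\frac{\Gamma(\frac13)}3\sum_j\frac{\omega_j}{\lambda_j^{1/3}},\qquad b_N=-\frac{\Gamma(\frac23)}3\sum_j\frac{\omega_j}{\lambda_j^{2/3}},\qquad d_N=\frac16\sum_j\frac{\omega_j}{\lambda_j}.$$
Finally, set
$$f_N(x)=a_N^{-1/2}F_N(a_N^{-1/2}x),\qquad \varepsilon_N=\exp(-3.24N^{2/5}),\qquad L_N=0.92+2N^{1/5}.$$

**Theorem 1.** *For every $N\ge1$ the polynomial $\pi_N$ exists and is unique, its zeros are simple and positive, and the $\omega_j$ are positive. Let $E_N=F-F_N$.*

*(i) On $[0,\infty)$ we have $E_N,E_N',E_N''\ge0$, and $F_N''\le F''\le\exp\big(-\int_0^xF_N\big)$.*

*(ii) On $[0,\frac52]$,*
$$E_N''\le437\cdot13^{-N},\qquad E_N'\le\frac{437}{N}\,13^{-N},\qquad E_N\le\frac{437}{N^2}\,13^{-N}.$$

*(iii) If $N\ge32$, then $E_N''\le\varepsilon_N$ and $E_N'\le a-a_N\le0.27\,\varepsilon_N$ on $[0,\infty)$. Moreover,*
$$0\le b_N-b\le0.27\,L_N\varepsilon_N,\qquad 0\le d-d_N\le0.135\,L_N^2\varepsilon_N.$$

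*(iv) The function $f_N$ satisfies (2) exactly. If $N\ge32$, then in the supremum norm on $[0,\infty)$,*
$$\|f-f_N\|\le0.3\,L_N\varepsilon_N,\qquad \|f'-f_N'\|\le0.27\,\varepsilon_N,\qquad \|f''-f_N''\|\le\varepsilon_N,$$
*and $a_N^{-3/2}-\varepsilon_N/8\le f''(0)\le a_N^{-3/2}$.*

**Remark 1.** For $N=8$, the bounds in (ii) for $F,F',F''$ are $8.4\times10^{-9}$, $6.7\times10^{-8}$, $5.4\times10^{-7}$, all below those of [4]. For $N=32$, part (iii) locates $a$ and $b$ to within $6.4\times10^{-7}$ and $3.2\times10^{-6}$; compare (6). On the whole half-line, part (iv) gives:

| $N$ | error in $f$ | error in $f'$, $f''$ | error in $f''(0)$ |
|---|---|---|---|
| 32 | $3.5\times10^{-6}$ | $2.4\times10^{-6}$ | $3.0\times10^{-7}$ |
| 243 | $4.6\times10^{-13}$ | $2.2\times10^{-13}$ | $2.8\times10^{-14}$ |
| 1024 | $8.3\times10^{-23}$ | $3.1\times10^{-23}$ | $3.9\times10^{-24}$ |

These are a priori bounds and require no computation of the $\lambda_j$. We claim no new digits of $f''(0)$.

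The second theorem concerns the expansion at infinity. Let $G_0(z)=e^{-z^2/2}$ and $G_{j+1}(z)=\int_z^\infty G_j$, so that
$$G_1=\sqrt{\tfrac\pi2}\,\operatorname{erfc}\tfrac z{\sqrt2},\qquad G_2=G_0-zG_1,\qquad G_3=\tfrac12(G_1-zG_2).$$
Put $\mathcal K[u](z)=\frac12\int_z^\infty(s-z)^2G_0(s)u(s)\,ds$, and define positive decreasing functions $w_n$, $v_n$ for $n\ge1$ by
$$v_0=1,\qquad w_n=\mathcal K[v_{n-1}],\qquad v_n=\frac1n\sum_{j=1}^nj\,w_jv_{n-j}.\tag{9}$$
The last relation says that $\exp\big(\sum_{n\ge1}\sigma^nw_n\big)=\sum_{n\ge0}\sigma^nv_n$ as power series in $\sigma$. Differentiating three times shows that
$$w_1=G_3,\qquad w_2=\tfrac12G_1^2+\tfrac14G_2^2-G_0^2+\sqrt\pi\,z\operatorname{erfc}z.\tag{10}$$

**Theorem 2.** *Let $f$ be any solution of (1) with $f''>0$ and $f'(\infty)=1$. Then $z_0=\lim_{x\to\infty}(f-x)$ exists and, with $z=x+z_0$, so does $\kappa=\lim_{x\to\infty}e^{z^2/2}f''>0$. Put*
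$$f^{[M]}=z-\sum_{n=1}^M\kappa^nw_n'(z),\qquad w=\frac12\int_x^\infty(s-x)^2f''(s)\,ds,\qquad \rho=1-e^{-w},\qquad r=\frac{\kappa G_3(z)}3.$$
*For all $x\ge0$, $M\ge1$ and $j=0,1,2$,*
$$0\le\frac{(f-f^{[M]})^{(j)}}{(f-z)^{(j)}}\le e\,(M+1)\rho^M,\qquad\text{where }\rho(x)\le\rho(0)<1.\tag{11}$$
*Wherever $r<1$ we also have*
$$\big|(f-f^{[M]})^{(j)}\big|\le\frac{\kappa\,G_{2-j}(z)}{(M+1)^{2-j}}\binom{M+2}2\frac{r^M}{(1-r)^3}.\tag{12}$$
*If $f(0)\ge0$ and $f'(0)\ge0$, then $r\le\frac49$ on all of $[0,\infty)$.*

**Remark 2.** For the Blasius solution, $z_0=b/\sqrt a$, and (18) below gives $\kappa=a^{-3/2}\exp\big(\frac{b^2}{2a}-d\big)$. Hence Theorem 1(iii) encloses both parameters to any accuracy. By (10), $F^{[M]}(x)=\sqrt a\,f^{[M]}(\sqrt a\,x)$ with $M=2$ is the far-field formula of [4], with $\kappa=\sqrt2\,c$ and $z=\sqrt{2t}$.

For $x\ge\frac52$, (6) gives $a\le1.6553$, $\kappa\le0.3307$ and $t\ge1.998$. Since $G_j\le z^{-j}G_0$ for $z>0$, we get $r\le0.039\,t^{-3/2}e^{-t}<0.0019$. For $M=3$, (12) then bounds the errors in $F,F',F''$ by
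$$8\times10^{-6}t^{-11/2}e^{-4t},\qquad 5.8\times10^{-5}t^{-5}e^{-4t},\qquad 4.3\times10^{-4}t^{-9/2}e^{-4t}.$$
These are smaller than the bounds (5) by a factor of at least $t^{7/2}e^t>80$.

**Remark 3.** Theorem 2 places no restriction on the wall data, so it covers all the solutions in [5, 8]. It is less explicit than Theorem 1 in two respects. The $w_n$ with $n\ge3$ are given by quadratures, and we enclose $z_0$ and $\kappa$ only in the no-slip case.

Both theorems are deduced from three propositions.

**Proposition 1.** *There is a probability measure $\mu$ on $(0,\infty)$, with infinite support and moments $m_k$, such that*
$$F''(x)=\int e^{-\lambda x^3}d\mu(\lambda)\quad(x\ge0),\qquad \int e^{21\lambda}d\mu(\lambda)\le218.5.$$

**Proposition 2.** *The first assertion of Theorem 1 holds. With $\zeta(x)=x^3/(x^3+42)$, for all $N\ge1$ and $x\ge0$,*
$$0\le E_N''(x)\le\min\Big\{437\,\zeta(x)^{2N},\ e^{-0.81(x-0.92)_+^2}\Big\}.\tag{13}$$
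*If $N\ge32$, then $E_N''\le\varepsilon_N$ on $[0,\infty)$ and*
$$D_j:=\int_0^\infty x^jE_N''\,dx\le0.27\,L_N^j\varepsilon_N,\qquad j=0,1,2.\tag{14}$$

**Proposition 3.** *Under the hypotheses of Theorem 2, the limits $z_0$ and $\kappa$ exist, and*
$$f=z-w',\qquad f''=\kappa G_0e^w,\qquad e^w=\sum_{n\ge0}\kappa^nv_n(z).$$
*The tail $T_M=\sum_{n\ge M}\kappa^nv_n$ satisfies*
$$T_M\le e\,(M+1)\rho^Me^w,\qquad\text{and}\qquad T_M\le\binom{M+2}2\frac{r^M}{(1-r)^3}\ \text{ if }r<1.\tag{15}$$
*If $f(0)\ge0$ and $f'(0)\ge0$, then $r\le\frac49$.*

**The proof of Theorem 1** goes as follows. Proposition 1 is used to establish Proposition 2. Since $E_N(0)=E_N'(0)=0$ and $F''=\exp(-\int_0^xF)$, part (i) follows from $E_N''\ge0$.

The function $(\ln\zeta)'=126/(x(x^3+42))$ is decreasing, so
$$\int_0^x\zeta(s)^{2N}ds\le\frac{x(x^3+42)}{252N}\,\zeta(x)^{2N}.\tag{16}$$
For $x\le\frac52$ the prefactor is less than $1/N$, and $\zeta^2\le(125/461)^2<1/13$. Integrating (13) twice gives (ii).

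Part (iii) follows from Proposition 2, because $a-a_N=D_0$, $b_N-b=D_1$ and $d-d_N=D_2/2$. Part (iv) follows by rescaling; the details are in §5.2.

**For Theorem 2**, note that $-w_n'''=G_0v_{n-1}$, so $(f-f^{[M]})''=\kappa G_0T_M$. The case $j=2$ of (11) and (12) is therefore (15). The functions $f-z$ and $f-f^{[M]}$ vanish at infinity together with their first derivatives, and $\rho$ and $r$ are decreasing. The cases $j=1,0$ follow by integrating from infinity, using Lemma 5 below for (12).

Propositions 1–3 are proved in Sections 2–4.

## 2. The Laplace representation and proof of Proposition 1

From (3), $F''=e^{-W}$, where
$$W(x)=\int_0^xF=\frac12\int_0^x(x-s)^2F''(s)\,ds.$$
Hence $0<F''\le1$. Since $F'\ge F'(1)>0$ for $x\ge1$, the function $F''$ has Gaussian decay. In particular the integrals (4) are finite.

Put $y=x^3$ and $h(y)=F''(y^{1/3})$. For $u$ continuous on $[0,\infty)$, define
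$$U[u](y)=\frac12\int_0^{x}(x-s)^2u(s^3)\,ds.$$
Then $h=e^{-U[h]}$, which is Weyl's integral equation. The reason for using the variable $y$ is the identity
$$\frac d{dy}U[u](y)=\frac1{3x^2}\int_0^x(x-s)u(s^3)\,ds=\frac13\int_0^1(1-\tau)\,u(\tau^3y)\,d\tau.\tag{17}$$

### 2.1. Complete monotonicity

A function $u$ is completely monotone if $(-1)^ku^{(k)}\ge0$ on $(0,\infty)$ for all $k\ge0$. We use three standard facts [6, Ch. XIII].

- A completely monotone $u$ with $u(0+)=1$ is the Laplace transform of a probability measure on $[0,\infty)$.
- If $\varphi\ge0$ and $\varphi'$ is completely monotone, then $e^{-\varphi}$ is completely monotone.
- A finite pointwise limit of completely monotone functions is completely monotone.

Consider Weyl's iteration $u_0=1$, $u_{n+1}=e^{-U[u_n]}$. If $u_n$ is completely monotone, then by (17) so is $U[u_n]'$, and hence so is $u_{n+1}$. Moreover $|u_{n+1}-h|\le U[\,|u_n-h|\,]$, which gives by induction
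$$|u_n-h|(x^3)\le\frac{x^{3n}}{(3n)!}.$$
Thus $h$ is completely monotone, and $h(y)=\int e^{-\lambda y}d\mu(\lambda)$ for a probability measure $\mu$.

Since $h\to0$ at infinity, $\mu$ has no mass at $0$. Since $F'\le a$, we have $h(y)\ge\exp(-\frac a2y^{2/3})$, so $h$ does not decay exponentially. The support of $\mu$ is therefore infinite.

### 2.2. End of proof of Proposition 1

By (17),
$$-h'(y)=\frac13h(y)\int_0^1(1-\tau)h(\tau^3y)\,d\tau.$$
This shows inductively that $h\in C^\infty[0,\infty)$. So $\mu$ has finite moments, equal to $(-1)^kh^{(k)}(0)$. Differentiate the equation $k$ times at $y=0$ and use
$$\int_0^1(1-\tau)\tau^{3j}d\tau=\frac1{(3j+1)(3j+2)}.$$
The result is the recurrence (7), so the moments are the $m_k$.

In §5.1 we show that
$$\frac{m_k}{k!}\le\frac{(3k+1)(3k+2)}{4\cdot28^k}\qquad(k\ge1).$$
Since $\sum_{k\ge0}(3k+1)(3k+2)q^k=(2+14q+2q^2)/(1-q)^3$, which equals $872$ at $q=\frac34$, we obtain
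$$\int e^{21\lambda}d\mu=\sum_{k\ge0}\frac{m_k21^k}{k!}\le1+\frac{872-2}4=218.5.\qquad\blacksquare$$

**Remark 4.** Let $S$ be the radius of convergence of the Taylor series of $F$ at $0$. Then $\int e^{\sigma\lambda}d\mu=\sum m_k\sigma^k/k!$ is finite for $0\le\sigma<S^3$. Hence $h$ and $F/x^2=\int_0^1(1-\tau)h(\tau^3y)\,d\tau$ are analytic in $\operatorname{Re}y>-S^3$. This half-plane contains the region $|y/(y+S^3)|<1$. So the expansions of $F''$ and $F/x^2$ in powers of $x^3/(x^3+S^3)$ converge for every $x\ge0$. This proves the convergence observed by Boyd [2].

## 3. The quadrature error and proof of Proposition 2

By Proposition 1, $\pi_N$ is the monic orthogonal polynomial of degree $N$ for $\mu$, and $(\lambda_j,\omega_j)$ is the Gauss rule. Hence the $\lambda_j$ are simple and positive, the $\omega_j$ are positive, and the rule is exact for polynomials of degree at most $2N-1$ [9, Ch. III].

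### 3.1. Pointwise bounds

Let $h_N(y)=\sum_j\omega_je^{-\lambda_jy}$. Fix a real $y\ge-21$, and let $p$ be the polynomial of degree at most $2N-1$ that matches $\lambda\mapsto e^{-\lambda y}$ in value and slope at each $\lambda_j$. The $2N$-th derivative of $e^{-\lambda y}$ in $\lambda$ is nonnegative. The Hermite remainder formula therefore gives $p(\lambda)\le e^{-\lambda y}$, and so
$$h_N(y)=\sum_j\omega_jp(\lambda_j)=\int p\,d\mu\le h(y).$$
In particular $0\le E_N''\le F''$.

In the half-plane $\operatorname{Re}y>-21$, the function $h-h_N$ is analytic and
$$|h-h_N|\le h(-21)+h_N(-21)\le2h(-21)\le437.$$
By exactness of the rule, it vanishes to order $2N$ at $y=0$. The map $y\mapsto y/(y+42)$ sends this half-plane onto the unit disk and fixes $0$. Schwarz's lemma gives
$$|h(y)-h_N(y)|\le437\left|\frac y{y+42}\right|^{2N},$$
which is the first bound in (13).

For the second bound, use $F''\ge F_1''=e^{-x^3/6}$ and Jensen's inequality:
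$$W(x)\ge\frac12\int_0^\infty(x-s)_+^2e^{-s^3/6}ds\ge\frac{a_1}2\Big(x+\frac{b_1}{a_1}\Big)_+^2.$$
Here $a_1=6^{1/3}\Gamma(\frac43)=1.6226\ldots$ and $b_1=-\frac136^{2/3}\Gamma(\frac23)=-1.490\ldots$, so $-b_1/a_1<0.92$. Thus
$$F''(x)\le e^{-0.81(x-0.92)_+^2},$$
and (13) is proved.

### 3.2. End of proof of Proposition 2

Let $n=N^{1/5}\ge2$ and $L=L_N=0.92+2n$. For $x\ge L$, the second bound in (13) is at most $e^{-3.24n^2}=\varepsilon_N$.

For $x\le L$, use $\ln(1+u)\ge2u/(2+u)$ to get
$$-2N\ln\zeta(x)\ge\frac{84n^5}{L^3+21}=\frac{84\,n^2}{(2+0.92/n)^3+21/n^3}\ge\frac{84\,n^2}{2.46^3+21/8}>4.79\,n^2.$$
Since $\ln437<6.08\le1.52\,n^2$, the first bound in (13) is then at most $\varepsilon_N$. Hence $E_N''\le\varepsilon_N$ everywhere.

The ratio $L(L^3+42)/(252n^5)$ decreases in $n$ and is less than $0.1$ at $n=2$. By (16),
$$\int_0^Lx^jE_N''\,dx\le0.1\,L^j\varepsilon_N.$$
For $x\ge L$ and $j\le2$, the logarithmic derivative of $x^je^{-0.81(x-0.92)^2}$ is at most $2/L-3.24n<-6$. Hence
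$$\int_L^\infty x^jE_N''\,dx\le\tfrac16L^j\varepsilon_N.$$
Adding the two estimates gives (14). $\blacksquare$

## 4. The series at infinity and proof of Proposition 3

Since $f'\to1$, the function $f''=f''(0)\exp(-\int_0^xf)$ has Gaussian decay. So $w$ is finite and $w''=1-f'$. It follows that $f+w'=x+z_0$ for a constant $z_0$, and $f-x\to z_0$.

Now $(\ln f'')'=-f=-z+w'$. We regard $f$ and $w$ as functions of $z\ge z_0$ from here on. For some $\kappa>0$,
$$f''=\kappa G_0e^w,\qquad w=\kappa\,\mathcal K[e^w].\tag{18}$$
As $w\to0$ at infinity, $\kappa=\lim e^{z^2/2}f''$.

### 4.1. Convergence up to the wall

**Lemma 4.** *Let $\sigma>0$, and let $V\ge0$ be continuous with $\sigma\mathcal K[e^V]\le V$ on $[z_1,\infty)$. Then $\sum_{n\ge1}\sigma^nw_n\le V$ and $\sum_{n\ge0}\sigma^nv_n\le e^V$ on $[z_1,\infty)$.*

*Proof.* Let $S_m=\sum_{n=1}^m\sigma^nw_n$, so $S_0=0\le V$. The power series of $e^{S_m}$ in $\sigma$ has nonnegative coefficients, and the first $m+1$ are $v_0,\dots,v_m$. If $S_m\le V$, then
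$$S_{m+1}=\sigma\mathcal K\Big[\sum_{n\le m}\sigma^nv_n\Big]\le\sigma\mathcal K[e^{S_m}]\le V.$$
Both claims follow by induction. $\blacksquare$

By (18) and Lemma 4, $\tilde w=\sum\kappa^nw_n\le w$. Monotone convergence gives $e^{\tilde w}=\sum\kappa^nv_n$ and $\tilde w=\kappa\mathcal K[e^{\tilde w}]$. The bounded function $\Delta=w-\tilde w$ therefore satisfies
$$0\le\Delta(z)\le\kappa\mathcal K[e^w\Delta](z)\le w(z)\sup_{s\ge z}\Delta(s).$$
So $\Delta=0$ on the half-line where $w\le\frac12$. Both $w$ and $\tilde w$ solve $u'''=-\kappa G_0e^u$, so they agree on all of $[z_0,\infty)$.

### 4.2. The rate for arbitrary wall data

Fix $z_1\ge z_0$, write $\rho=1-e^{-w(z_1)}$, and let $1\le\theta<1/\rho$. For $z\ge z_1$, define
$$\tau(z)=\frac12\int_z^\infty(s-z_1)^2f''(s)\,ds,\qquad Y=-\ln\big[1-(1-\theta^{-1})e^{\tau}\big].$$
Since $\tau\le\tau(z_1)=w(z_1)$ and $1-\theta^{-1}<e^{-w(z_1)}$, the function $Y$ is finite and $Y\ge\ln\theta$. It satisfies $dY/d\tau=e^Y-1$, so
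$$Y(z)=\ln\theta+\frac12\int_z^\infty(s-z_1)^2f''(s)\big(e^{Y(s)}-1\big)ds.$$

Put $V=w+Y-\ln\theta$. By (18) and $0\le s-z\le s-z_1$,
$$\theta\kappa\,\mathcal K[e^V]=w+\frac12\int_z^\infty(s-z)^2f''(s)\big(e^{Y(s)}-1\big)ds\le V.$$
Since $e^{V(z_1)}=1/(1-\theta\rho)$, Lemma 4 with $\sigma=\theta\kappa$ gives
$$T_M(z_1)\le\theta^{-M}\sum_{n\ge0}(\theta\kappa)^nv_n(z_1)\le\frac{\theta^{-M}}{1-\theta\rho}.$$

If $\rho\le M/(M+1)$, choose $\theta=M/((M+1)\rho)$ to get $T_M\le e\,(M+1)\rho^M$. Otherwise $e\rho^M>1$, and we use $T_M\le e^w$. In both cases the first bound in (15) holds.

### 4.3. A sharper majorant

**Lemma 5.** *For $j=1,2,3$, integers $m\ge0$ and all real $z$,*
$$\int_z^\infty G_{j-1}G_3^m\,ds\le\frac{G_j(z)G_3(z)^m}{m+1}.$$

*Proof.* If $G_j$ is log-concave, then $G_{j+1}(z)/G_j(z)=\int_0^\infty G_j(z+u)/G_j(z)\,du$ is nonincreasing, so $G_{j+1}$ is log-concave. Thus all the $G_j$ are log-concave. This gives $G_0/G_1\le G_1/G_2\le G_2/G_3$. Consequently
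$$-(G_jG_3^m)'=G_{j-1}G_3^m+mG_jG_2G_3^{m-1}\ge(m+1)G_{j-1}G_3^m.$$
Integrating from $z$ to infinity proves the lemma. $\blacksquare$

Applying the lemma three times gives $\mathcal K[G_3^m]\le G_3^{m+1}/(m+1)^3$. We claim that
$$w_n\le\frac3n\Big(\frac{G_3}3\Big)^n\quad(n\ge1),\qquad v_n\le\binom{n+2}2\Big(\frac{G_3}3\Big)^n\quad(n\ge0).$$
Suppose the first bound holds for $n\le m$. By (9), $v_m$ is at most the coefficient of $\sigma^m$ in $(1-\sigma G_3/3)^{-3}$, which is the second bound for $n=m$. Then
$$w_{m+1}=\mathcal K[v_m]\le\frac{m+2}{2(m+1)^2}\,\frac{G_3^{m+1}}{3^m}\le\frac3{m+1}\Big(\frac{G_3}3\Big)^{m+1},$$
which closes the induction.

Thus $\kappa^nv_n\le\binom{n+2}2r^n$. Summing over $n=M+i$ and using $\binom{M+i+2}2\le\binom{M+2}2\binom{i+2}2$ gives the second bound in (15).

### 4.4. End of proof of Proposition 3

Return to the variable $x$, and assume $f(0)\ge0$ and $f'(0)\ge0$. Since $3r=\kappa w_1\le w$ and $w$ is decreasing, it suffices to show that $w\le\frac43$ at $x=0$.

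Let $P=(f'-f'(0))/(1-f'(0))$, a distribution function on $[0,\infty)$. It is concave, because $f'''=-ff''\le0$. Also $P\le f'$, so $f\ge\int_0^xP\ge xP/2$. Using (1) and integrating by parts,
$$1=-\int_0^\infty\frac{xf'''}{1-f'(0)}\,dx=\int xf\,dP\ge\frac12\int x^2P\,dP.$$

Both $(x/P)^2$ and $P$ are nondecreasing. Chebyshev's integral inequality for the probability measure $3P^2dP$ gives
$$\int x^2P\,dP\ge\int x^2dP\cdot3\int P^3dP=\frac34\int x^2dP.$$
Hence $\int x^2dP\le\frac83$. At $x=0$ we conclude that $w=\frac12(1-f'(0))\int x^2dP\le\frac43$. $\blacksquare$

## 5. Appendix

### 5.1. Bounds on the moments

Put $p_k=(3k+1)(3k+2)$ and $\delta_k=2\cdot28^km_k/(k!\,p_k)$. We must show that $\delta_k\le\frac12$ for $k\ge1$. We have $\delta_0=1$ and $\delta_1=\frac7{15}$, and (7) becomes
$$(k+1)p_{k+1}\delta_{k+1}=\frac{14}3\sum_{i=0}^kp_i\delta_i\delta_{k-i}.$$
If $k\ge1$ and $\delta_1,\dots,\delta_k\le\frac12$, the sum is at most
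$$\frac14\Big(p_0+p_k+\sum_{i=0}^kp_i\Big)=\frac14(3k^3+18k^2+17k+6).$$
Since $(k+1)p_{k+1}=9k^3+36k^2+47k+20$, we get $\delta_{k+1}\le\frac12$ provided that
$$7(3k^3+18k^2+17k+6)\le3(9k^3+36k^2+47k+20).$$
The right side minus the left equals $2k(3k^2-9k+11)+18$, which is positive.

### 5.2. Bounds on $f-f_N$

The conditions (2) for $f_N$ follow from its definition. Jensen's inequality and $\sum_j\omega_j\lambda_j=\frac16$ give $a\ge a_N\ge a_1>1.62$. The bound on $F''$ in §3.1 gives
$$|b_N|\le|b|\le\frac{0.92^2}2+\frac1{1.62}+\frac{0.92\sqrt\pi}{1.8}<1.95.$$

Let $Q=a-F'$, $Q_N=a_N-F_N'$, $u=x/\sqrt{a_N}$ and $v=x/\sqrt a\le u$. Then
$$f_N'(x)-f'(x)=\frac{Q(v)-Q(u)}a+\frac{Q(u)-Q_N(u)}a-\frac{D_0\,Q_N(u)}{a\,a_N}.\tag{19}$$
All three fractions are nonnegative, and the last two are at most $D_0/a$. Since $F''$ decreases, $sF''(s)\le F'(s)\le a$. So the first fraction is at most $\ln(u/v)\le D_0/(2a_N)$. Therefore
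$$\|f'-f_N'\|\le\frac{3D_0}{2a_N}\le D_0\le0.27\,\varepsilon_N.$$

Next, $\int_0^\infty Q=|b|$ and $\int_0^\infty Q_N=|b_N|$. Integrating the three fractions in (19) over $x\in(0,\infty)$ gives
$$\|f-f_N\|\le\frac{(\sqrt a-\sqrt{a_N})|b|}a+\frac{\sqrt{a_N}\,D_1}a+\frac{|b_N|D_0}{a\sqrt{a_N}}\le1.42\,D_0+0.79\,D_1.$$
By (14) and $L_N\ge4.92$, this is at most $0.3\,L_N\varepsilon_N$.

Finally, $F(s)/s^2=\int_0^1(1-\tau)F''(\tau s)\,d\tau$ decreases. Hence $sF(s)\le3W(s)$, and $sFF''\le3We^{-W}\le3$. For $A\in[a_N,a]$ and $s=x/\sqrt A$, it follows that
$$\Big|\partial_A\big[A^{-3/2}F''(x/\sqrt A)\big]\Big|=\tfrac12A^{-5/2}\,\big|sF(s)F''(s)-3F''(s)\big|\le\tfrac32A^{-5/2}\le0.45.$$
Thus
$$\|f''-f_N''\|\le0.45\,D_0+a_N^{-3/2}\varepsilon_N\le\varepsilon_N,\qquad 0\le a_N^{-3/2}-a^{-3/2}\le0.45\,D_0\le\varepsilon_N/8.$$
This proves Theorem 1(iv). $\blacksquare$
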